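\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Naturals}{\mathbb N}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\FL}{\mathrm{FL}}

\begin{document}

\title{A Short Proof of the Gersten--Riley Bound\\ on Filling Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gersten and Riley proved that the filling length function of a
finitely presented group is at most an isodiametric function times the
logarithm of a simultaneously realisable isoperimetric function. We
obtain their theorem, with slightly better constants, from a single
induction on diagrams. It needs no triangulation, no dual tree and no
search for a balanced cut.
\end{abstract}

\section{Area and diameter}

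Let $\mathcal P=\langle\mathcal A\mid\mathcal R\rangle$ be a finite
presentation of a group $\Gamma$. Words that represent $1$ in $\Gamma$
are called \emph{null-homotopic}, and they are exactly the words that
bound van Kampen diagrams \cite[Chapter V]{LS}. Labels will play almost
no part in what follows, so we first describe diagrams without them.

A \emph{diagram} $\Delta$ is the contractible 2-complex left when one
open 2-cell, the \emph{outer region}, is deleted from a finite cell
decomposition of the 2-sphere. The other 2-cells are its \emph{faces}.
The attaching path of the outer region, read from a base vertex
$\star$, is the \emph{boundary circuit} $\partial\Delta$. We write
$|p|$ for the number of edges in a path $p$, so the \emph{perimeter}
$|\partial\Delta|$ counts the sides of edges that are not occupied by
a face. The \emph{area} of $\Delta$ is its number of faces. Its
\emph{diameter} is the greatest distance in the 1-skeleton from
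$\star$ to a vertex. A \emph{van Kampen diagram} for a word $w$ is a
diagram with edges directed and labelled by $\mathcal A$ so that
$\partial\Delta$ reads $w$ and each face reads a cyclic conjugate of an
element of $\mathcal R^{\pm1}$.

Growth is compared in the usual way: $F\preceq G$ means that for some
$C>0$ we have $F(n)\le CG(Cn+C)+Cn+C$ for all $n$.

\section{Filling length}\label{fl}

Filling length was introduced by Gromov \cite[Chapter 5]{Gromov}. We
use the combinatorial definition of \cite{GR}; all references to that
paper are to its arXiv version. A \emph{shelling} reduces a diagram to
the vertex $\star$ by moves of two kinds.
\begin{enumerate}
\item A \emph{spike collapse} deletes a vertex $y\ne\star$ of valence
one, together with its edge, provided that this edge lies on no face.
The perimeter drops by two.
\item A \emph{face collapse across $e$} applies to an edge $e$ with a
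face on exactly one side, and deletes the interiors of $e$ and of that
face. In the boundary circuit, $e$ is replaced by the rest of the
boundary of the face.
\end{enumerate}
The \emph{filling length} $\FL(\Delta)$ is the least number that bounds
all the perimeters occurring in some shelling of $\Delta$. Minimising
over van Kampen diagrams for $w$ gives $\FL(w)$. The \emph{filling
length function} $h_0(n)$ is the maximum of $\FL(w)$ over
null-homotopic words of length at most $n$. Later accounts such as
\cite{Riley} allow a third move, which slits the diagram along an edge.
That can only lower $\FL$, so our bounds hold for their definition too.

\medskip
Filling length has been bounded by diameter times the logarithm of area
in the following ways.

\begin{enumerate}
\item Gersten and Riley \cite{GR} pass to a triangular presentation and
cut a diagram into pieces along a geodesic spanning tree. They extract
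a binary tree from the dual of each piece, and prove a separate lemma
on dismantling binary trees, smallest subtree first. They then follow
the length of the boundary through a four-step procedure involving six
types of face collapse. A brief account of this \emph{logarithmic
shelling} of the dual tree is given by Riley and Thurston \cite{RT}.

\item Har-Peled, Nayyeri, Salavatipour and Sidiropoulos \cite{HNSS},
for triangulated discs, and Liokumovich, Nabutovsky and Rotman
\cite{LNR}, for Riemannian discs, prove analogous bounds by divide and
conquer. In both cases one must first find a short curve that divides
the area in a balanced way.
\end{enumerate}

From \cite{GR} we take the geodesic tree, the idea of cutting along its
branches, and the rule of treating the smaller piece first. That rule
is also familiar from register allocation \cite{SU}. The simplification
lies in an induction hypothesis that survives an \emph{arbitrary} cut
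along a branch. With it, one inequality does the work of the dual tree,
the lemma on binary trees and the analysis of moves. No result from
these papers is used.

\section{Cutting a diagram in two}

Let $T$ be a spanning tree in the 1-skeleton of a diagram $\Delta$, and
let $\tau_y$ denote the simple path in $T$ from $\star$ to a vertex
$y$. A \emph{$T$-shelling} is a shelling in which no face is collapsed
across an edge of $T$. Throughout a $T$-shelling, what remains of $T$
is a spanning tree of what remains of $\Delta$. Define $\FL_T(\Delta)$
as $\FL(\Delta)$ was defined, but using only $T$-shellings (with value
$\infty$ if there are none). Thus $\FL(\Delta)\le\FL_T(\Delta)$. For a
subdiagram $\Sigma$ spanned by the tree $T\cap\Sigma$, we abbreviate
$\FL_{T\cap\Sigma}(\Sigma)$ to $\FL_T(\Sigma)$.

\begin{lemma}\label{cut}
Suppose $\partial\Delta=\alpha\beta$, where $\alpha$ and $\beta$ are
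non-empty and $\alpha$ ends at $x$. Then $\tau_x$ cuts $\Delta$ into
subdiagrams $\Delta_1,\Delta_2$ with $\Delta_1\cap\Delta_2=\tau_x$,
with boundary circuits $\alpha\tau_x^{-1}$ and $\tau_x\beta$, and with
spanning trees $T\cap\Delta_1$ and $T\cap\Delta_2$. Moreover
\begin{equation}\label{glue}
\FL_T(\Delta)\ \le\
\max\bigl\{\,\FL_T(\Delta_1)+|\partial\Delta_2|,\ \FL_T(\Delta_2)\,\bigr\},
\end{equation}
and the same holds with the indices exchanged.
\end{lemma}

\noindent\emph{Proof.} Draw an arc across the outer region that
separates $\alpha$ from $\beta$. With $\tau_x$ it forms a simple closed
curve, whose two closed sides meet $\Delta$ in the required $\Delta_1$
and $\Delta_2$. A path in $T$ heading for $\star$ follows $\tau_x$ once
it meets it, so $T\cap\Delta_i$ is a spanning tree of $\Delta_i$.

Let $\Sigma$ run through the stages of an optimal $T$-shelling of
$\Delta_1$, and consider $\Sigma\cup\Delta_2$. A face collapse of
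$\Sigma$ is across an edge outside $T$, and so outside $\Delta_2$. It
is therefore a face collapse of the union. A spike collapse of $\Sigma$
deletes a vertex $y$ and the last edge of $\tau_y$. If $y$ lies on
$\tau_x$ then so does that edge, and the union is unchanged. Otherwise
$y\notin\Delta_2$, and the move is a spike collapse of the union. So we
pass from $\Delta$ to $\Delta_2$ through diagrams of perimeter at most
$|\partial\Sigma|+|\partial\Delta_2|$. Finish with an optimal
$T$-shelling of $\Delta_2$. \hfill$\Box$

\section{The logarithmic bound}

\noindent\textbf{Definition.} Functions $f,g:\Naturals\to\Naturals$
form an \emph{AD-pair} $(f,g)$ for $\mathcal P$ if, for each $n$, every
null-homotopic word of length at most $n$ bounds a van Kampen diagram
that has both area at most $f(n)$ and diameter at most $g(n)$.

\begin{thm}[Gersten--Riley {\cite[Theorem 1]{GR}}]\label{main}
If $(f,g)$ is an AD-pair for a finite presentation, then
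$h_0(n)\preceq g(n)\log(f(n)+1)$.
\end{thm}

As in \cite{GR}, this comes from an estimate valid for every diagram.

\begin{propn}\label{diagram}
Let $\Delta$ be a diagram of perimeter $n$, area $A$ and diameter $D$
whose faces have at most $K$ sides, where $K\ge2$. Then
\[
\FL(\Delta)\ \le\ n+(2D+K-2)\bigl(\lceil\log_2(A+1)\rceil+1\bigr).
\]
\end{propn}

For $K=3$ the right side is at most
$n+(2D+1)(\log_2(A+1)+1)+2D+1$. So this contains
\cite[Proposition 2]{GR}, which has $4D+1$ in place of the final
$2D+1$.

\medskip
\noindent\emph{Proof of Theorem \ref{main}.} Let $K\ge2$ bound the
lengths of the relators, let $N\ge n$, and let $w$ be null-homotopic of
length at most $n$. Take a diagram for $w$ of area $A\le f(N)$ and
diameter $D\le g(N)$. If $A,D\ge1$, Proposition \ref{diagram} gives
$\FL(w)\le n+3KD\log_2(A+1)$. If $A=0$ the diagram is a tree and
$\FL(w)\le n$. If $D=0$, each letter of $w$ is null-homotopic. Wedging
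together diagrams for the letters and shelling them in turn gives
$\FL(w)\le n+C_0$, where $C_0$ bounds the filling lengths of the
null-homotopic letters. In all cases, then,
\[
h_0(n)\ \le\ n+C_0+3K\,g(N)\log_2(f(N)+1).
\]
Take $N=Cn+C$ for a large integer $C$. \hfill$\Box$

\medskip
\noindent\emph{Proof of Proposition \ref{diagram}.} Put $L=2D+K-2$ and
\[
B(\ell,k)\ =\ \max\{\ell,K-1\}+2D+kL .
\]
We prove the following for all diagrams whose faces have at most $K$
sides, and all spanning trees $T$ in which every $\tau_y$ has length at
most $D$.

\medskip
\noindent\textbf{Claim.} \emph{If $\partial\Delta=\tau_u\,p\,\tau_v^{-1}$
for some path $p$ from $u$ to $v$, and $\Area(\Delta)<2^k$ for an
integer $k\ge0$, then $\FL_T(\Delta)\le B(|p|,k)$.}

\medskip
The proposition follows on taking $T$ to be a tree of geodesics from
$\star$, with $u=v=\star$, $p=\partial\Delta$ and
$k=\lceil\log_2(A+1)\rceil$. Indeed $B(n,k)\le n+(k+1)L$ for $n\ge1$,
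and if $n=0$ then $\Delta$ is a point.

We prove the claim by induction on area and, for a given area, on
$|p|$. Note that $|\partial\Delta|\le|p|+2D\le B(|p|,k)$. If $\Delta$
has no faces then it is a tree, and spike collapses, which only shorten
the boundary, reduce it to $\star$. So suppose it has a face. Then
$k\ge1$.

\medskip
\noindent\emph{Case 1: $|p|\le1$.} The edges with a face on exactly one
side form a non-empty cycle mod $2$, so one of them is not in $T$. It
lies on $\partial\Delta$, so it must be $p$. Collapse the face across
it. The area drops, and the boundary circuit becomes
$\tau_u\,p'\,\tau_v^{-1}$ with $|p'|\le K-1$. Since
$B(|p'|,k)=B(|p|,k)$, the induction hypothesis completes this case.

\medskip
\noindent\emph{Case 2: $|p|\ge2$.} Write $p=p_1p_2$ in any way with
both parts non-empty, and let $x$ be the vertex between them. Lemma
\ref{cut} cuts $\Delta$ into diagrams $\Delta_1$ and $\Delta_2$ with
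boundary circuits $\tau_u\,p_1\,\tau_x^{-1}$ and
$\tau_x\,p_2\,\tau_v^{-1}$, as in Figure \ref{fan}. The induction
hypothesis applies to both. Their areas sum to less than $2^k$, so one
of them, say $\Delta_1$, has area less than $2^{k-1}$. As
$\max\{|p_1|,K-1\}\le|p_1|+K-2$, we get
\begin{align*}
\FL_T(\Delta_1)+|\partial\Delta_2|
&\le \bigl(|p_1|+K-2+2D+(k-1)L\bigr)+\bigl(|p_2|+2D\bigr)\\
&= |p|+2D+kL\ \le\ B(|p|,k).
\end{align*}
Also $\FL_T(\Delta_2)\le B(|p_2|,k)\le B(|p|,k)$. Now (\ref{glue})
gives the claim. \hfill$\Box$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0) -- node[left]{$\tau_u$} (135:3);
\draw[thick] (0,0) -- node[right]{$\tau_x$} (102:3);
\draw[thick] (0,0) -- node[right]{$\tau_v$} (45:3);
\draw (135:3) arc (135:45:3);
\node at (118:3.3) {$p_1$};
\node at (73:3.3) {$p_2$};
\node at (118:2.3) {$\Delta_1$};
\node at (70:2.3) {$\Delta_2$};
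\node at (135:3.25) {$u$};
\node at (102:3.25) {$x$};
\node at (45:3.25) {$v$};
\node[below] at (0,0) {$\star$};
\end{tikzpicture}
\caption{Both pieces have the shape required by the claim. The one of
smaller area is shelled first.}\label{fan}
\end{figure}

\section{Remarks}

We close with a comment on the induction and a variant that it yields.

\medskip
\noindent\emph{Remark.} The cut in Case 2 may be as unbalanced as one
likes. Keeping the larger piece waiting costs at most $L$, and halving
the area pays for this. Nothing waits while the larger piece is
shelled, so its area need not drop at all. The path $p$ may be the
whole boundary or the far side of one face, which is why neither the
additive term $n$ nor long relators need separate treatment.

\medskip
The diameter can be replaced by the \emph{radius}, the greatest
distance from a vertex to the boundary, at the price of $2n$. Compare
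\cite{HNSS}, where distances are measured to a boundary arc.

\begin{cor}
If the diagram $\Delta$ of Proposition \ref{diagram} has radius $R$,
then
\[
\FL(\Delta)\ \le\ 3n+(2R+K-2)\bigl(\lceil\log_2(A+1)\rceil+1\bigr).
\]
\end{cor}

\noindent\emph{Proof.} Mark the edges of $\partial\Delta$. Form $T$
from a spanning tree of the marked subgraph by joining each remaining
vertex to a neighbour closer to $\partial\Delta$. Then each $\tau_y$
has at most $R$ unmarked edges. Repeat the proofs of Lemma \ref{cut}
and Proposition \ref{diagram} with $R$ for $D$, counting only unmarked
edges in perimeters but still all edges in $|p|$. Three facts about
perimeter were used: spike collapses do not increase it, it is
subadditive under unions, and a circuit $\tau_u\,p\,\tau_v^{-1}$ has
perimeter at most $|p|+2R$. All three hold for the new count. The
marked edges contribute at most a further $2n$ to any boundary circuit.
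\hfill$\Box$

\end{document}
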